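# Bohr–Sommerfeld spectral curves and local systems on a $p$-adic curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a projective curve of genus at least $2$ over a complete algebraically closed extension of $\mathbb Q_p$, $p\ge5$, with arbitrary reduction, and let $r\geq 2$. We prove that the spectral curves of degree $r$ whose tautological form is the Hodge–Tate form of an integral étale class are Zariski dense in the Hitchin base of $X$. Each of them gives the refined Swan conductors of irreducible lisse sheaves on $X$ of arbitrarily large conductor. We show that this accounts for a positive proportion of all local systems of rank $r$ over $\mathbb F_q$, once $q-1$ is divisible by a fixed power of $p$: outside finitely many discs, they are direct images of sheaves of rank one. Their deformation spaces are formal tori. When $X$ is defined over a $p$-adic field, the Galois action on these tori is linear.

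**Contents.** 1. Introduction. 2. Preliminaries on Kummer classes. 3. Moving the branch points. 4. Construction of a seed. 5. Airy sheaves. 6. Proof of Theorems 1.6, 1.7 and 1.8.

## 1. Introduction.

**1.1.** Let $p\ge 5$ be a prime and $C$ a complete algebraically closed extension of $\mathbb Q_p$. We denote by $\mathcal O$ its valuation ring, by $\mathfrak m$ the maximal ideal, by $k$ the residue field and by $v$ the valuation, with $v(p)=1$. Let $X$ be a smooth projective connected curve of genus $g\ge2$ over $C$, viewed as a rigid space. We fix an integer $r\ge2$ and put
$$\gamma=r^2(g-1)+1 .$$
The letter $\Lambda$ denotes a finite field of characteristic $\ell\ne p$.

**1.2.** A lisse sheaf of $\Lambda$-modules on a rigid curve may be wildly ramified along the special fiber of a model. The variation of this ramification with the radius of a disc was studied by Lütkebohmert [Lüt93], Huber [Hub01] and Ramero [Ram05]. Bah [Bah20, Bah22] showed that the Abbes–Saito Swan conductor is a piecewise linear function of the radius, whose slope is given by the order of a characteristic cycle, the product of the refined Swan conductors.

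These results start from a given sheaf. They leave open which differential forms arise as refined Swan conductors, and what the sheaves on a fixed proper curve look like. The Riemann existence theorem counts the sheaves on $X$, but does not describe them $p$-adically. Descriptions of this kind have been obtained mainly for monodromy groups with cyclic Sylow $p$-subgroups, by Raynaud [Ray99], Wewers [Wew03] and Obus [Obu12].

**1.3.** Over the complex numbers, objects of rank $r$ are related to objects of rank one through spectral curves. This is due to Hitchin [Hit87] and Beauville–Narasimhan–Ramanan [BNR89] for Higgs bundles, and to Gaiotto–Moore–Neitzke [GMN13] for local systems; see also [HN19].

Recall that the Hitchin base $B=\bigoplus_{i=1}^r H^0(X,\Omega_X^{\otimes i})$ has dimension $\gamma$. A point $(a_i)\in B$ defines the *spectral curve*
$$\Sigma=\{\lambda^r+a_1\lambda^{r-1}+\dots+a_r=0\}\subset T^*X,$$
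where $\lambda$ is the tautological form. Its arithmetic genus is $\gamma$, and its projection $f:\Sigma\to X$ satisfies $f_*\mathcal O_\Sigma=\bigoplus_{i=0}^{r-1}\Omega_X^{\otimes -i}$.

We call a finite morphism of smooth connected curves *simple* if each fiber contains at most one ramification point, of index $2$.

**Definition 1.4.** A *Bohr–Sommerfeld curve* is a smooth spectral curve $\Sigma$, simple over $X$, such that $\lambda=\mathrm{HT}(u)$ for some $u\in H^1(\Sigma,\mathbb Z_p(1))$. Here $\mathrm{HT}:H^1(\Sigma,\mathbb Z_p(1))\to H^0(\Sigma,\Omega_\Sigma)$ is the Hodge–Tate map (2.3).

**Definition 1.5.** A lisse sheaf $\mathcal F$ of rank $r$ on $X$ is *abelianizable* if there are a simple cover $f:\Sigma\to X$ of degree $r$ and genus $\gamma$, a lisse sheaf $\chi$ of rank one on the complement of the ramification points in $\Sigma$, and disjoint open discs around the branch points outside of which $\mathcal F\cong f_*\chi$.

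The main result is the following.

**Theorem 1.6.** *There is an integer $N_0$, depending only on $X$ and $r$, with the following property. If $\Lambda$ has $q$ elements and $q\equiv1 \bmod p^{N_0}$, then $X$ carries at least*
$$p^{-2\gamma N_0}(q-1)^{2\gamma}$$
*pairwise non-isomorphic, absolutely irreducible, abelianizable sheaves of $\Lambda$-modules of rank $r$. As $q\to\infty$, they account for a proportion at least $p^{-2\gamma N_0}+o(1)$ of all homomorphisms $\pi_1(X)\to \mathrm{GL}_r(\Lambda)$.*

There is no hypothesis on the reduction of $X$, and $r$ may exceed $p$. The same method produces spectral curves which are realized in every large conductor.

**Theorem 1.7.** (i) *The Bohr–Sommerfeld curves are Zariski dense in $B$.*

(ii) *Let $\Sigma$ be a Bohr–Sommerfeld curve, with $\lambda=\mathrm{HT}(u)$. For every large $N$ and every $\Lambda$ containing the $p^N$-th roots of unity, there is an absolutely irreducible sheaf $\mathcal F_N$ on $X$ abelianized by a pair $(\Sigma,\chi)$ such that the $p$-part of $\chi$ is $u \bmod p^N$. The exceptional discs shrink to the branch points as $N\to\infty$.*

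Part (i) is reminiscent of the density of Strebel differentials [DH75]. Part (ii) addresses the question raised in 1.2. Indeed, consider a disc with coordinate $z$ over which $f$ splits, and let $v_t$ be the Gauss valuation of radius $|p|^t$. For $N$ large, the usual formulas for Kummer characters (cf. [Kat89]) show that the refined Swan conductors of $\mathcal F_N$ at $v_t$ are, up to a common constant, the leading terms of the $r$ branches of $\lambda$. The characteristic cycle is then the leading term of $a_r$, up to a constant, and the Swan conductor is
$$r\Big(N+\frac1{p-1}\Big)-v_t\big(a_r/(dz/z)^r\big).$$
This interpretation is not used in the proofs.

**Theorem 1.8.** *The sheaves $\mathcal F$ of Theorem 1.6 and their covers $\Sigma$ can be chosen so that the following holds.*

(i) *The universal deformation space of $\mathcal F$ over $W(\Lambda)$ is isomorphic to the formal torus $\mathrm{Hom}(H_1(\Sigma,\mathbb Z_\ell),\widehat{\mathbb G}_m)$.*

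(ii) *Assume that $C=\mathbb C_p$ and that $X$ is defined over a finite extension $K$ of $\mathbb Q_p$. Then $\Sigma$ and $\mathcal F$ are defined over a finite extension $K'$ of $K$ for which this isomorphism is $\mathrm{Gal}(\overline K/K')$-equivariant. In particular, the $\ell$-adic lifts of $\mathcal F$ with finite Galois orbit are Zariski dense in its deformation space.*

The last assertion is the analogue, for these sheaves and over a $p$-adic field, of the density property studied by Esnault and Kerz in positive characteristic [EK22].

We do not describe all local systems on $X$, and we make no attempt to optimize the proportion in Theorem 1.6.

**1.9.** Let us outline the proof. Let $\chi$ be a wildly ramified character on a simple cover $\Sigma\to X$. If the differential form of $\chi$ vanishes to sufficient precision at a ramification point, then $f_*\chi$ can be modified in a small disc so as to become lisse: one inserts an Airy sheaf lifted from characteristic $p$. The idea of filling a disc with an étale cover of the affine line is Raynaud's [Ray94, Ray99]. That the positions of such discs are constrained is central to the work of Wewers [Wew03].

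The problem is to satisfy these vanishing conditions at all the ramification points at once, on a given curve $X$. We solve it by a Newton iteration. If the conditions hold up to an error of size $e$, moving the branch points by $e$ corrects them, and disturbs the character only by $e^2$ (Lemma 3.3). No ordinarity or transversality assumption is needed. Each further $p$-adic digit brings exactly $p^{2\gamma}$ solutions, which matches the dimension of the character variety. The iteration starts from an explicit smoothing of a union of $r$ copies of $X$.

**1.10.** Section 2 collects facts on Kummer classes. Section 3 contains the iteration, and Section 4 constructs its starting point. In Section 5 we pass from rank one to rank $r$. The theorems are proved in Section 6.

## 2. Preliminaries on Kummer classes.

**2.1.** For a function $h$ on an affinoid, $v(h)$ denotes the valuation of its supremum norm. We shall often use the following fact:

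$$\text{if } v(h)>n+\tfrac1{p-1},\text{ then } \exp(h) \text{ and } 1+h \text{ are } p^n\text{-th powers.}\tag{2.1.1}$$

Let $D=\{|s|\le1\}$ be a closed disc. We write differential forms on $D$ as $\sum_{i\ge1}e_is^i\,ds/s$, and congruences between forms refer to the coefficients $e_i$. The units on $D$ are the elements of $C^\times(1+s\,\mathfrak m\langle s\rangle)$, and $\mathrm{Pic}(D)=0$. So every class in $H^1(D,\mu_{p^n})$ is the Kummer class of a unit $w$. The form $dw/w$ has coefficients in $\mathcal O$ and is determined by the class modulo $p^n$. We call it *the form of the class*.

Reduction from level $n+1$ to level $n$ means the map on $H^1$ induced by the $p$-th power $\mu_{p^{n+1}}\to\mu_{p^n}$. It sends the Kummer class of $w$ to the Kummer class of $w$.

**Lemma 2.2.** *Let $\Sigma$ be a smooth projective connected curve containing finitely many disjoint closed discs $\{|s|\le1\}$, and let $\Sigma^\circ$ be the complement of the open discs $\{|s|<1\}$. Then $\Sigma^\circ$ is connected, and $H^1(\Sigma,G)\to H^1(\Sigma^\circ,G)$ is injective for every finite abelian group $G$.*

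*Proof.* The curve $\Sigma$ is obtained by gluing the closed discs to $\Sigma^\circ$ along the circles $\{|s|=1\}$. These circles are connected, so $\Sigma^\circ$ is connected.

Consider a torsor which is trivial on $\Sigma^\circ$. Its restriction to one of the closed discs glues with the trivial torsor on $\{|s|\ge1\}$ to a torsor on $\mathbb P^1_C$, so it is trivial. As the circles are connected, the trivializations can be chosen to agree. ∎

**2.3.** Let $\Sigma$ be a smooth projective connected curve over $C$. We use the following properties of the Hodge–Tate map $\mathrm{HT}:H^1(\Sigma,\mathbb Z_p(1))\to H^0(\Sigma,\Omega_\Sigma)$; see [Col84] and [Sch13, §§3–4].

1. It is $\mathbb Z_p$-linear and commutes with pull-back.
2. On every closed disc in $\Sigma$, the form of $u\bmod p^n$ is $\mathrm{HT}(u)\bmod p^n$.
3. Its image spans $H^0(\Sigma,\Omega_\Sigma)$ over $C$, and is therefore Zariski dense.

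Property (2) is the description of $\mathrm{HT}$ as a limit of logarithmic derivatives. Property (3) is the surjectivity in the Hodge–Tate sequence.

**Lemma 2.4.** *Let $u\in H^1(X,\mathbb Z_p(1))$, let $x_0\in X(C)$, and let $h$ be the local primitive of $\mathrm{HT}(u)$ which vanishes at $x_0$. There is a closed disc around $x_0$ on which $u\bmod p^n$ is the Kummer class of $\exp(h)$ for every $n$.*

*Proof.* Choose a disc $\{|x|\le1\}$ centered at $x_0$ on which $h$ converges and $v(h)\ge1$. Represent $u \bmod p^n$ there by a unit $w_n$ with $w_n(0)=1$. The logarithmic derivative of $w_n\exp(-h)$ is $0$ modulo $p^n$. On $\{|x|\le|p|\}$, its primitive vanishing at $0$ has valuation at least $\min_i(n+i-v(i))=n+1$. By (2.1.1), $w_n\exp(-h)$ is a $p^n$-th power on this smaller disc. ∎

## 3. Moving the branch points.

**3.1.** Let $f:\Sigma\to X$ be a simple cover of degree $r$ and genus $\gamma$, and let $Y$ be its set of ramification points. For each $y\in Y$, suppose given a closed disc $D_y=\{|z|\le1\}\subset X$ centered at $f(y)$. We assume that these discs are disjoint, and that $f^{-1}(D_y)$ is the disjoint union of $r-2$ copies of $D_y$ and of the disc $\{s^2=z\}$. Let $\Sigma^\circ$ be the complement in $\Sigma$ of the open discs $\{|s|<1\}$, and $X^\circ$ the complement in $X$ of the open discs $\{|z|<1\}$.

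Let $b=(b_y)\in\mathfrak m^Y$. Glue to $\Sigma^\circ$, for each $y$, a disc $\{|s_b|\le1\}$ along $\{|s|=1\}$ by
$$s_b=s\,(1-b_y/s^2)^{1/2}.$$
This gives a simple cover $f_b:\Sigma_b\to X$ of degree $r$ and genus $\gamma$, with $z=s_b^2+b_y$ on the new disc. It coincides with $f$ on $\Sigma^\circ$.

We also fix an integer $A\geq 0$.

**Definition 3.2.** Let $n\ge A+2$ and $u\in H^1(\Sigma_b,\mu_{p^n})$. On the disc attached to $y$, write the part of the form of $u$ which is odd under $s_b\mapsto-s_b$ as
$$p^A\sum_{i\ \mathrm{odd}}c_i\,s_b^{\,i}\,\frac{ds_b}{s_b}.\tag{3.2.1}$$
The coefficients $c_i=c_{i,y}$ are well defined modulo $p^{n-A}$. We say that $u$ is *non-degenerate* if, for every $y$, all the $c_i$ lie in $\mathcal O$ and $c_3$ is a unit. We say that $u$ is *critical* if moreover $c_1\equiv0\bmod p^{n-A}$ for every $y$.

**Lemma 3.3.** *Let $\delta\ge2$ and $n$ be integers with $A+\delta\le n\le A+2\delta-1$. Let $u\in H^1(\Sigma_b,\mu_{p^n})$ be non-degenerate, with $c_{1,y}\equiv0\bmod p^\delta$ for all $y$. Let $b'\equiv b\bmod p^\delta$. Then $u|_{\Sigma^\circ}$ extends uniquely to a class $u'\in H^1(\Sigma_{b'},\mu_{p^n})$. This class is non-degenerate, and its coefficients satisfy*
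$$c'_{1,y}\equiv c_{1,y}+\tfrac12(b'_y-b_y)\,c_{3,y}\pmod{p^{n-A}}.\tag{3.3.1}$$

*Proof.* Uniqueness follows from 2.2. Fix $y$, and write $s=s_b$, $s'=s_{b'}$ and $\beta=b'_y-b_y$, so that $s^2=s'^2+\beta$.

Represent $u$ on $\{|s|\le1\}$ by a unit $w$ with $w(0)=1$. As $p$ is odd, we can write $w=w_{\rm ev}w_{\rm odd}$, where
$$w_{\rm ev}=(w(s)w(-s))^{1/2},\qquad w_{\rm odd}=(w(s)/w(-s))^{1/2}.$$
The unit $w_{\rm ev}$ comes from $D_y$. So it is also defined on $\{|s'|\le1\}$, where its logarithmic derivative is even. The logarithmic derivative of $w_{\rm odd}$ is (3.2.1).

On the circle we have $s\,ds=s'ds'$, whence
$$s^i\,\frac{ds}s=s'^{\,i}\,(1+\beta/s'^2)^{(i-2)/2}\,\frac{ds'}{s'} .$$
Therefore $dw_{\rm odd}/w_{\rm odd}=p^A\sum_j c'_j\,s'^{\,j}\,ds'/s'$, where $j$ runs over all odd integers and
$$c'_j=\sum_{m\ge0}\binom{(j+2m-2)/2}{m}\beta^m\,c_{j+2m},\qquad c_i=0\ \text{ for } i<0.\tag{3.3.2}$$
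The binomial coefficients lie in $\mathbb Z_p$. Hence $c'_j\in\mathcal O$ for all $j$, the coefficient $c'_3$ is a unit, and $c'_1\equiv c_1+\beta c_3/2\bmod\beta^2$.

For $j=-l<0$, the first possibly non-zero term of (3.3.2) is a multiple of $\beta^{(l+1)/2}c_1$, and the others are multiples of $\beta^{(l+3)/2}$. So
$$v(c'_{-l})\ge\tfrac{l+3}2\,\delta.\tag{3.3.3}$$

On the circle, factor $w_{\rm odd}=w_+w_-$ with $w_+\in1+\mathfrak m\langle s'\rangle$ and $w_-\in1+s'^{-1}\mathfrak m\langle s'^{-1}\rangle$. The logarithmic derivatives of $w_+$ and $w_-$ are the parts $j>0$ and $j<0$ of the above series. By (3.3.3), the series
$$h=p^A\sum_{j<0}c'_j\,s'^{\,j}/j$$
converges on $|s'|\ge1$ and satisfies $v(h)\ge A+2\delta\ge n+1$. Thus $w_-=\exp(h)$ is a $p^n$-th power.

Consequently the Kummer torsor of $w_{\rm ev}w_+$ on $\{|s'|\le1\}$ glues with $u|_{\Sigma^\circ}$. Doing this for every $y$ gives $u'$. Its coefficients are the $c'_j$ for $j>0$, and (3.3.1) holds because $v(\beta^2)\ge2\delta>n-A$. ∎

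**Definition 3.4.** A *seed* consists of the data of 3.1, an integer $N_0\ge A+2$, a critical class $u_0\in H^1(\Sigma,\mu_{p^{N_0}})$, and a closed disc $U\subset X^\circ$ over which $f$ splits. We require that the forms of $u_0$ on the $r$ sheets over $U$ be pairwise incongruent modulo $p^{N_0}$.

For the rest of this section we fix a seed. For $n\ge N_0$, a *solution of level $n$* is a pair $(b,u)$, where $u\in H^1(\Sigma_b,\mu_{p^n})$ is critical and $u|_{\Sigma^\circ}$ reduces to $u_0|_{\Sigma^\circ}$. A *solution of infinite level* is a pair $(b,u)$, with $u\in H^1(\Sigma_b,\mathbb Z_p(1))$, whose reductions are solutions of level $n$ for all $n\geq N_0$. Let
$$L_n\subset H^1(\Sigma^\circ,\mu_{p^n})$$
be the set of restrictions to $\Sigma^\circ$ of the solutions of level $n$.

**Proposition 3.5.** *Let $(b,u)$ be a solution of level $n$.*

(i) *The class $u|_{\Sigma^\circ}$ has exactly $p^{2\gamma}$ preimages in $L_{n+1}$. Each comes from a solution $(b',u')$ with $b'\equiv b\bmod p^{n-A}$. In particular, $|L_n|=p^{2\gamma(n-N_0)}$.*

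(ii) *There is a solution $(b_\infty,u_\infty)$ of infinite level such that $b_\infty\equiv b\bmod p^{n-A}$ and $u_\infty|_{\Sigma^\circ}$ reduces to $u|_{\Sigma^\circ}$.*

*Proof.* (i) Put $\delta=n-A\ge2$, so that $n+1\le A+2\delta-1$. Since $\Sigma_b$ is proper of genus $\gamma$, the class $u$ has $p^{2\gamma}$ lifts to $H^1(\Sigma_b,\mu_{p^{n+1}})$. By 2.2, their restrictions to $\Sigma^\circ$ are distinct. Each lift is non-degenerate and has $c_1\equiv0\bmod p^\delta$. Lemma 3.3, applied with $b'_y=b_y-2c_{1,y}/c_{3,y}$, turns it into a solution of level $n+1$ with the same restriction to $\Sigma^\circ$.

Conversely, let $(b',u')$ be a solution of level $n+1$ whose restriction reduces to $u|_{\Sigma^\circ}$. The restriction to a circle determines the form there modulo $p^n$, and formula (3.3.2) is valid for every $\beta\in\mathfrak m$. As both classes are critical, we get
$$\beta c_3/2+\beta^2e\equiv0\bmod p^\delta$$
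for $\beta=b'_y-b_y$ and some $e\in\mathcal O$. Hence $b'\equiv b\bmod p^\delta$. By 3.3, $u'|_{\Sigma^\circ}$ extends to $\Sigma_b$, and by 2.2 the extension lifts $u$.

(ii) By (i), there are solutions $(b_m,u_m)$ of level $m\ge n$, starting with $(b,u)$ and compatible on $\Sigma^\circ$, such that $b_{m+1}\equiv b_m\bmod p^{m-A}$. Let $b_\infty=\lim b_m$. Lemma 3.3, with $\delta=m-A$, extends $u_m|_{\Sigma^\circ}$ to a critical class on $\Sigma_{b_\infty}$. These classes are compatible by 2.2. ∎

**Proposition 3.6.** *Let $(b,u)$ be a solution of infinite level. Then $\mathrm{HT}(u)$ embeds $\Sigma_b$ in $T^*X$ as a Bohr–Sommerfeld curve.*

*Proof.* By 2.3 (2), the coefficient $c_1$ of $\mathrm{HT}(u)$ is zero at each ramification point. So $\mathrm{HT}(u)$ vanishes at these points, and is a section of $f_b^*\Omega_X$. It defines an $X$-morphism $\iota:\Sigma_b\to T^*X$ with $\iota^*\lambda=\mathrm{HT}(u)$.

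The $r$ branches of $\mathrm{HT}(u)$ over $U$ are distinct. Hence $\iota$ is birational onto a spectral curve of degree $r$. The arithmetic genus of that curve is $\gamma$, which is the genus of $\Sigma_b$, so $\iota$ is an embedding. ∎

## 4. Construction of a seed.

**Proposition 4.1.** *For every $X$ and every $r$, there is a seed.*

The proof occupies this section.

**4.2.** The canonical system of $X$ has no base point. So, for general forms $\omega_1,\dots,\omega_r$, the differences $\omega_i-\omega_j$ ($i<j$) have simple zeros, and no two of them have a common zero. By 2.3 (3), we can choose such forms with $\omega_i=\mathrm{HT}(v_i)$ and $v_i\in H^1(X,\mathbb Z_p(1))$.

Let $E$ be the set of all these zeros. A point $e\in E$ is a zero of a unique difference $\omega_i-\omega_j$ with $i<j$, and we say that it has *type* $(i,j)$. There are $2g-2$ points of each type. Choose signs $\epsilon_e=\pm1$ whose sum over each type is zero.

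Let $e$ have type $(i,j)$, and let $h_i,h_j$ be the primitives of $\omega_i,\omega_j$ vanishing at $e$. The function $h_i-h_j$ has a double zero at $e$. So, for a large integer $m$, there are disjoint closed discs $\Delta_e=\{|x|\le1\}$ centered at the points $e$ on which
$$h_i-h_j=p^mx^2 .$$
By 2.4, we may assume that on $\Delta_e$ we have $v(h_i),v(h_j)\ge1$, and that $v_i$ and $v_j$ are the Kummer classes of $\exp(h_i)$ and $\exp(h_j)$.

Choose a closed disc $U$ disjoint from all the $\Delta_e$. Then choose an integer $a\ge m+8$ so large that the $\omega_i$ are pairwise incongruent modulo $p^a$ on $U$. Put
$$A=a+3,\qquad N_0=a+5,\qquad t_e=-2\epsilon_e\,p^{a-m}.$$

**4.3.** Take $r$ copies $X_1,\dots,X_r$ of $X$. For each $e$ of type $(i,j)$, remove the open disc $\{|x|<1\}$ from $X_i$ and from $X_j$, and glue in the closed annulus
$$V_e=\{\xi^2=x^2-t_e,\ |x|\le1\}.$$
The gluing is given by $\xi=x(1-t_e/x^2)^{1/2}$ on the circle $|x|=1$ of $X_i$, and by the opposite square root on that of $X_j$.

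We obtain a smooth projective connected curve $\Sigma$ and a simple cover $f:\Sigma\to X$ of degree $r$. It is branched at the two points $x=\pm\sqrt{t_e}$ of each $\Delta_e$. Since $|E|=r(r-1)(g-1)$, the genus of $\Sigma$ is $r(g-1)+|E|+1=\gamma$.

**4.4.** We now construct $u_0$. Let $Z_i$ be the divisor on $X$ with multiplicity $\epsilon_e$ at the points of type $(i,*)$ and $-\epsilon_e$ at the points of type $(*,i)$. It has degree zero. Since the Jacobian is divisible, there is a rational function $g_i$ whose divisor is congruent to $Z_i$ modulo $p^5$. On the remaining part of $X_i$, consider the class
$$v_i+[\,g_i^{\,p^a}\,]\in H^1(\,\cdot\,,\mu_{p^{N_0}}),\tag{4.4.1}$$
where the bracket denotes the Kummer class. It is unramified there, since the orders of $g_i^{p^a}$ are divisible by $p^{N_0}$.

Fix $e$ of type $(i,j)$, and write $t=t_e$ and $\epsilon=\epsilon_e$. On $\Delta_e$, up to $p^5$-th powers of meromorphic functions, we have
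$$g_i=x^{\epsilon}\varphi_i(x),\qquad g_j=x^{-\epsilon}\varphi_j(x),\qquad\text{with } \varphi_i,\varphi_j\in1+x\,\mathfrak m\langle x\rangle .$$
Define a unit on $V_e$ by
$$w_e=\exp\Big(\frac{h_i+h_j+p^mx\xi}2\Big)\cdot(x+\xi)^{\epsilon p^a}\cdot\Phi^{p^a},\qquad \Phi=\varphi_i\Big(\frac{x+\xi}2\Big)\,\varphi_j\Big(\frac{x-\xi}2\Big).$$

On the circle lying in $X_i$, we have
$$x\xi=x^2-t/2+O(t^2),\qquad x+\xi=2x(1+O(t)),\qquad x-\xi=O(t).$$
Since $v(p^mt^2)=v(p^at)$, it follows that
$$w_e=\mathrm{const}\cdot\exp(h_i)\,\big(x^\epsilon\varphi_i(x)\big)^{p^a}\,\big(1+O(p^at)\big).$$
On the circle lying in $X_j$, the relation $(x+\xi)(x-\xi)=t$ gives in the same way
$$w_e=\mathrm{const}\cdot\exp(h_j)\,\big(x^{-\epsilon}\varphi_j(x)\big)^{p^a}\,\big(1+O(p^at)\big).$$
As $v(p^at)\ge a+8>N_0+1$, the last factors are $p^{N_0}$-th powers. So the torsors (4.4.1) and the Kummer torsors of the $w_e$ glue to a class $u_0\in H^1(\Sigma,\mu_{p^{N_0}})$.

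**4.5.** It remains to check the conditions of 3.4. On $V_e$, we have
$$d(x\xi)=2\xi\,dx+t\,\frac{dx}\xi,\qquad \frac{d(x+\xi)}{x+\xi}=\frac{dx}\xi .$$
By the choice of $t$, the terms in $dx/\xi$ cancel in the logarithmic derivative of $w_e$, and
$$\frac{dw_e}{w_e}=\frac{\omega_i+\omega_j}2+p^m\xi\,dx+p^a\,\frac{d\Phi}\Phi.\tag{4.5.1}$$

Let $y$ be the ramification point over $x_0=\pm\sqrt t$. Define $D_y$ by $x=x_0(1+p^2z)$, $|z|\le1$. Over $D_y$, the annulus $V_e$ is the disc $s^2=z$, with
$$\xi=\sqrt2\,p\,x_0\,s\,(1+p^2s^2/2)^{1/2}.$$
We examine the three terms of (4.5.1) on this disc.

- The first comes from $X$, so it is even.
- The second is $2\sqrt2\,p^{m+3}\,t\,s^3(1+p^2s^2/2)^{1/2}\,ds/s$. Its coefficients lie in $p^A\mathcal O$, that of $s^3$ has valuation exactly $A$, and that of $s$ is zero.
- For the third, we have $x\pm\xi\in x_0(1+p\,\mathcal O\langle s\rangle)$. So its coefficients have valuation at least $a+1+v(x_0)\ge a+5=N_0$.

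Hence $u_0$ is critical, with $N_0=A+2$. On the $i$-th sheet over $U$, its form is congruent to $\omega_i$ modulo $p^a$, so the $r$ forms are pairwise incongruent modulo $p^{N_0}$. This proves 4.1. ∎

## 5. Airy sheaves.

**5.1.** Let $N\ge1$, and assume that $\Lambda$ contains the $p^N$-th roots of unity. Fix an embedding $\mu_{p^N}(C)\to W(\Lambda)^\times$. Let $R$ be a finite local $W(\Lambda)$-algebra with residue field $\Lambda$. A class $u$ with values in $\mu_{p^N}$ then defines a lisse sheaf $\mathcal K(u)$ of free $R$-modules of rank one. We write $\mathcal K(w)$ when $u$ is the Kummer class of a unit $w$. We denote by $\mathcal E(s)$ the rank one sheaf defined by $\sqrt s$ and the map $\{\pm1\}\to R^\times$.

**5.2.** Let $\psi:\mathbb F_p\to W(\Lambda)^\times$ be a non-trivial character and $\mathcal L_\psi$ the associated Artin–Schreier sheaf. On the affine line over $k$ with coordinate $Z$, the *Airy sheaf* is
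$$\mathcal A=R^1\mathrm{pr}_{Z!}\,\mathcal L_\psi(T^3-3ZT).$$
It is lisse and free of rank $2$. By the stationary phase formula [Lau87, Fu10], its local monodromy at infinity is that of
$$\pi_*\big(\mathcal L_\psi(-2\sigma^3)\otimes\mathcal E(\sigma)\big),\qquad \pi:\sigma\mapsto Z=\sigma^2.\tag{5.2.1}$$
The cited results give this after inverting $\ell$. It holds integrally because (5.2.1) remains absolutely irreducible modulo $\ell$, so that its stable lattices are homothetic.

**Lemma 5.3.** *Let $\pi:\{|s|\le1\}\to\{|z|\le1\}$ be the map $z=s^2$, and let $N\ge A+2$. Let $w$ be a unit on the source such that the odd part of $dw/w$ is $p^A\sum c_is^i\,ds/s$, with $c_i\in\mathcal O$, $c_3\in\mathcal O^\times$ and $c_1\in p^{N-A}\mathcal O$. Put*
$$c=N-A+\tfrac1{p-1}.$$
*Then the restriction of $\pi_*(\mathcal K(w)\otimes\mathcal E(s))$ to $\{0\le v(z)<2c/3\}$ extends to a lisse sheaf $\mathcal M$ of free $R$-modules of rank $2$ on $\{|z|\le1\}$, compatibly with change of $R$.*

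*Proof.* As in the proof of 3.3, the factor $w_{\rm ev}$ comes from the $z$-disc. By the projection formula, we may assume that $w=w_{\rm odd}$. Then $w$ is formally the exponential of $p^A\sum c_is^i/i$.

Consider the disc $v(s)\ge c/3-1/30$, and recall that $c>2$ and $p\geq5$. On this disc, the valuation of the term of index $i\ge5$ exceeds $A+c=N+\frac1{p-1}$ by at least
$$\frac{2(i-3)}3-\frac i{30}-\log_5i\ \ge\ \frac16 .$$
The valuation of the linear term exceeds it by at least $\frac23-\frac1{30}-\frac14>0$. The cubic term has valuation at least $A+c-\frac1{10}>\frac1{p-1}$. By (2.1.1), $w$ is therefore equal on this disc to $\exp(p^Ac_3s^3/3)$ times a $p^N$-th power.

Choose $\varpi$ with $\varpi^{p-1}=-p$, and a constant multiple $\sigma$ of $s$ such that
$$p^Ac_3s^3/3=-2p^N\varpi\sigma^3 .$$
Then $v(\sigma)=v(s)-c/3$. On the disc $v(\sigma)\ge-1/30$, the sheaf $\mathcal K(w)$ is defined by the $\mu_p$-torsor
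$$W^p=\exp(-2p\varpi\sigma^3).$$
Over $|\sigma|\le1$, substitute $W=1+\varpi W_1$ and divide by $p\varpi$. The equation reduces to $W_1-W_1^p=-2\sigma^3$. So $\mathcal K(w)$ has good reduction there, equal to $\mathcal L_\psi(-2\sigma^3)$ for a non-trivial character $\psi$.

Put $Z=\sigma^2$. The sheaf $\mathcal A\otimes R$ lifts to a lisse sheaf on $\{|Z|\le1\}$. This lift extends to a slightly larger disc, since finite étale covers of an affinoid extend to a neighborhood [Ray94, §3.4].

We compare this extension with $\pi_*(\mathcal K(w)\otimes\mathcal E(s))$ near the Gauss point of $\{|Z|\leq 1\}$. Both sheaves are unramified at that point. By 5.2, their reductions have isomorphic local monodromies at infinity. Thus the finite étale cover parametrizing isomorphisms between them is unramified at the Gauss point, and its reduction has an unramified point above $Z=\infty$. Such a point gives a section of the cover over an annulus $1<|Z|<1+\eta$, for some $\eta>0$.

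Gluing along this annulus gives $\mathcal M$. The construction is compatible with change of $R$, once the isomorphism of 5.2 has been fixed over $W(\Lambda)$. ∎

**5.4.** Fix a seed, and let $(b,u)$ be a solution of level $N$. A *twist* is a rank one sheaf $\kappa$ of free $R$-modules on the complement of the ramification points of $\Sigma_b$, whose monodromy has order prime to $p$ and whose local monodromy is $-1$ at each ramification point.

The number of ramification points is even, so there is a double cover of $\Sigma_b$ branched exactly at them. Hence twists exist. They form a torsor under the group of characters $\pi_1(\Sigma_b)\to R^\times$ of order prime to $p$.

Put $\chi=\mathcal K(u)\otimes\kappa$. A closed disc has no non-trivial cyclic étale cover of order prime to $p$. So, on the disc attached to $y$, the sheaf $\kappa$ is the tensor product of $\mathcal E(s_b)$ with a constant sheaf.

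Apply Lemma 5.3 on each of these discs, with the coordinate $z-b_y$, and leave the other $r-2$ sheets unchanged. We obtain a lisse sheaf $\mathcal F(\chi)$ of rank $r$ on $X$. It is equal to $f_{b*}\chi$ outside the discs $\{v(z-b_y)\ge2c/3\}$, and in particular on $X^\circ$. Its formation is compatible with change of $R$.

**Proposition 5.5.** (i) *If $R=\Lambda$, then $\mathcal F(\chi)$ is absolutely irreducible.*

(ii) *Let $\chi$ and $\chi'$ come from solutions $(b,u)$ and $(b',u')$ of level $N$. If $\mathcal F(\chi)$ and $\mathcal F(\chi')$ are isomorphic on $X^\circ$, then $\chi|_{\Sigma^\circ}\cong\chi'|_{\Sigma^\circ}$. If moreover $b=b'$, then $\chi\cong\chi'$.*

*Proof.* The space $f^{-1}(X^\circ)$ is obtained from $\Sigma$ by removing open discs, so it is connected by 2.2. Over $U$, the sheaf $\mathcal F(\chi)$ is the sum of the restrictions $\chi_1,\dots,\chi_r$ of $\chi$ to the sheets. For $i\ne j$, the $p$-parts of $\chi_i$ and $\chi'_j$ are distinct, because they reduce to the restrictions of $u_0$ to two different sheets. They remain distinct modulo the maximal ideal of $R$. So $\mathrm{Hom}(\chi_i,\chi'_j)=0$ for $i\ne j$.

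(i) After any extension of $\Lambda$, a non-zero lisse subsheaf contains one of the lines $\chi_i$ over $U$. The monodromy of $X^\circ$ permutes these lines transitively, so the subsheaf is everything.

(ii) An isomorphism is diagonal over $U$. The stalk of $\chi_1$ is stable under the fundamental group of $f^{-1}(X^\circ)$, based on the first sheet, which acts on it through $\chi$. The same holds for $\chi'$. Hence $\chi\cong\chi'$ on $f^{-1}(X^\circ)$.

The sheaf $\chi^{-1}\otimes\chi'$ is lisse on $\Sigma^\circ$, and on all of $\Sigma_b$ if $b=b'$. These spaces are obtained from $f^{-1}(X^\circ)$ by gluing in closed discs along circles. The argument of 2.2 shows that $\chi^{-1}\otimes\chi'$ is trivial on them. ∎

## 6. Proof of Theorems 1.6, 1.7 and 1.8.

**6.1. Proof of Theorem 1.6.** Fix a seed (4.1), with its integer $N_0$. Write $q-1=p^Nn'$, with $N\ge N_0$ and $n'$ prime to $p$. For each element of $L_N$, choose a solution $(b,u)$ which restricts to it. By 3.5 there are $p^{2\gamma(N-N_0)}$ such elements, and each chosen solution has $n'^{\,2\gamma}$ twists.

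The resulting sheaves $\mathcal F(\chi)$ are abelianizable. By 5.5, they are absolutely irreducible and pairwise non-isomorphic. Their number is $p^{-2\gamma N_0}(q-1)^{2\gamma}$.

Each of them gives $|\mathrm{PGL}_r(\Lambda)|$ homomorphisms $\pi_1(X)\to\mathrm{GL}_r(\Lambda)$. The group $\pi_1(X)$ is the profinite completion of a surface group of genus $g$. By Liebeck and Shalev [LS05], the total number of homomorphisms is
$$(1+o(1))\,(q-1)\,|\mathrm{GL}_r(\Lambda)|^{2g-1}=(1+o(1))\,q^{2\gamma}\,|\mathrm{PGL}_r(\Lambda)| .$$
The assertion on the proportion follows. ∎

**6.2. Proof of Theorem 1.7 (i).** Fix a seed. Let $S\subset\mathfrak m^Y$ be the set of those $b$ which occur in a solution of infinite level. It is non-empty by 3.5 (ii). Through the coordinates $z$, we regard $S$ as a subset of $X^Y$. Let $\overline S$ be its Zariski closure. We first show that
$$\dim\overline S\ge\gamma-g-1.\tag{6.2.1}$$

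Choose a solution $(b,u)$ of infinite level such that $b$ is a smooth point of $\overline S$. Let $c_{3,y}$ be the cubic coefficients of $\mathrm{HT}(u)$, normalized as in (3.2.1). Let $u_1\in H^1(\Sigma_b,\mathbb Z_p(1))$, and let $e_y\in\mathcal O$ be the value of $\mathrm{HT}(u_1)/ds_b$ at the ramification point attached to $y$.

Let $\delta$ be a large integer and $n=A+2\delta-1$. The class $u+p^{A+\delta}u_1\bmod p^n$ is non-degenerate. Its linear coefficients are $p^\delta e_y$, and its cubic coefficients are congruent to $c_{3,y}$ modulo $p^\delta$. By 3.3, moving $b_y$ by $-2p^\delta e_y/c_{3,y}$ turns it into a solution of level $n$. By 3.5 (ii), there is then a point $b^{(\delta)}\in S$ with
$$b^{(\delta)}_y\equiv b_y-2p^\delta e_y/c_{3,y}\pmod{p^{2\delta-1}} .$$
Letting $\delta\to\infty$, we see that the vector $(e_y/c_{3,y})_y$ is tangent to $\overline S$ at $b$.

By 2.3 (3), the vectors $(e_y)_y$ span the image of the evaluation map of $H^0(\Sigma_b,\Omega)$ at the ramification points. The kernel of this map is $H^0(\Sigma_b,f_b^*\Omega_X)$. Since $\Sigma_b$ is a spectral curve (3.6), this kernel has dimension
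$$\sum_{i=0}^{r-1}h^0(X,\Omega_X^{\otimes(1-i)})=g+1 .$$
This proves (6.2.1).

Let $B^\circ\subset B$ be the open set of smooth spectral curves which are simple over $X$, and let $T$ be the Zariski closure in $B^\circ$ of the set of Bohr–Sommerfeld curves. By 3.6 and (6.2.1), the image of $T$ under the branch divisor map $B^\circ\to\mathrm{Sym}^{|Y|}X$ has dimension at least $\gamma-g-1$.

The group $H=H^0(X,\Omega_X)\rtimes\mathbb G_m$ acts on $T^*X$ by translations and homotheties. It acts on $B^\circ$ and preserves branch divisors. Its stabilizers are finite, since the stabilizer of $\Sigma$ embeds in $\mathrm{Aut}(\Sigma/X)$. By 2.3, the set of Bohr–Sommerfeld curves is stable under the Zariski dense subgroup
$$\mathrm{HT}\big(H^1(X,\mathbb Z_p(1))\big)\rtimes\mathbb Z_p^\times .$$
So $T$ is stable under $H$, and all non-empty fibers of the branch divisor map on $T$ have dimension at least $g+1$. Therefore $\dim T\ge\gamma=\dim B$. ∎

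**6.3. Proof of Theorem 1.7 (ii).** Near a ramification point $y$, choose coordinates with $z=s^2$, and write $\lambda=\xi\,dz$. Since $\Sigma$ is smooth in $T^*X$, the function $\xi-\xi(y)$ is a uniformizer at $y$. So the odd part of $\lambda$ begins with a non-zero multiple of $s^3\,ds/s$.

By rescaling $s$ and $z$, we can arrange that this term dominates on $|s|\le1$, and that its coefficient has valuation equal to any given large integer $A$. We take the same $A$ for all $y$, large enough for the conditions of 3.1 to hold. Choose a small disc $U\subset X^\circ$ over which $f$ splits. The $r$ branches of $\lambda$ over $U$ are distinct. So, for $N_0$ large, $u\bmod p^{N_0}$ defines a seed, and $(0,u)$ is a solution of infinite level.

For $N\ge N_0$, take $\mathcal F_N=\mathcal F(\mathcal K(u\bmod p^N)\otimes\kappa)$, where $\kappa$ is any twist. It is absolutely irreducible by 5.5. It agrees with the direct image outside the discs $\{v(z)\ge2c/3\}$, and $c\to\infty$ with $N$. ∎

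**6.4. Proof of Theorem 1.8.** (i) Let $\mathcal F=\mathcal F(\chi)$ be one of the sheaves of 6.1, and write $\Sigma$ for its cover $\Sigma_b$. Choose a lift $\widetilde\chi$ of $\chi$ to $W(\Lambda)$, of finite order and with local monodromy $-1$ at the ramification points. Let $\mathbb T$ be the formal torus
$$\mathbb T(R)=\mathrm{Hom}(\pi_1(\Sigma),1+\mathfrak m_R).$$
It is formally smooth of relative dimension $2\gamma$ over $W(\Lambda)$.

Since $\mathcal F$ is absolutely irreducible, its deformation functor $\mathrm{Def}(\mathcal F)$ is pro-representable [Maz89]. Its tangent space is $H^1(X,\mathcal End\,\mathcal F)$. By Schur's lemma and Poincaré duality, this space has dimension $r^2(2g-2)+2=2\gamma$.

By 5.4, the rule $\alpha\mapsto\mathcal F(\widetilde\chi\otimes\alpha)$ defines a morphism $\mathbb T\to\mathrm{Def}(\mathcal F)$. By 5.5 (ii), it is injective on tangent spaces. So the universal deformation ring surjects onto a power series ring in $2\gamma$ variables over $W(\Lambda)$. It is also a quotient of such a ring. A surjective endomorphism of a noetherian ring is bijective, so the morphism is an isomorphism.

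(ii) By Lemma 3.3 with $\delta=N-A$, a solution of level $N$ remains a solution when $b$ is changed modulo $p^{N-A}$. As $X(\overline K)$ is dense in $X(\mathbb C_p)$, we may make the choices in 6.1 so that all branch points are algebraic over $K$.

Then $\Sigma\to X$, $\widetilde\chi$ and $\mathcal F$ are defined over a finite extension $K'$ of $K$. After enlarging $K'$, the discs removed from $X$ are stable under $\mathrm{Gal}(\overline K/K')$, and so is $X^\circ$.

Let $\tau\in\mathrm{Gal}(\overline K/K')$ and $\alpha\in\mathbb T(R)$. The sheaf $\tau^*\mathcal F(\widetilde\chi\otimes\alpha)$ is a deformation of $\mathcal F$. By (i), it is isomorphic to $\mathcal F(\widetilde\chi\otimes\alpha')$ for some $\alpha'\in\mathbb T(R)$. On $X^\circ$, it is the direct image of $\widetilde\chi\otimes\tau^*\alpha$. Hence $\alpha'=\tau^*\alpha$ by 5.5 (ii), which is the required equivariance.

Finally, the torsion points of $\mathbb T$ are Zariski dense, and each has a finite Galois orbit. ∎
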